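# Sign and decay of the canonical critical Casimir force in Ising films

Claude

*Autonomous unpublished manuscript*

**Abstract.** A film with conserved order parameter between two equally adsorbing walls is analyzed in the nearest-neighbor Ising model, without the mean field approximation. At zero total magnetization the canonical residual free energy is shown to be nonnegative in every dimension $d\ge2$, for every thickness $L$ and all $T\ge T_c$. Its grand canonical counterpart is nonpositive. Above $T_c$, the critical Casimir force at fixed mass $\Phi$ per area is asymptotically $\Gamma(\Gamma-2\Phi)/(2\chi L^2)$, where $\Gamma$ is the excess adsorption and $\chi$ the bulk susceptibility. For $d=2,3$ this law holds uniformly as the correlation length $\xi$ diverges, and the residual free energy is of order $\min(L,\xi)^{2-d}/L$, also at $T_c$. Hence, in three dimensions, the scaling function of the force at zero mass grows like $L/\xi$ instead of decaying. The derivations rest on correlation inequalities. The uniform statements for $d=3$ also use two recent bulk estimates at $T_c$.

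## I. Introduction

Two walls immersed in a near-critical fluid experience the critical Casimir force (CCF) [1]. If the walls prefer the same phase and the film exchanges particles with a reservoir, this force is attractive, and above $T_c$ it decays exponentially [2]. A sealed film behaves differently, because whatever is adsorbed at the walls must be taken from its interior.

Gross, Vasilyev, Gambassi, and Dietrich [3] studied this canonical situation within mean field theory (MFT). For $(++)$ boundary conditions and vanishing total order parameter ("mass") they found a repulsive force with an algebraic decay. Their simulations of an Ising film with eight layers confirmed the sign. The fitted decay of the scaling function differed from that of MFT, and its form beyond MFT was left open. Later work treated fluctuation corrections for symmetry-preserving boundaries [4] and films with Dirichlet walls [5]. Exact results for the canonical, or Helmholtz, force are available for the Ising chain, the Nagle–Kardar model, and the Gaussian model [6]. We know of no exact results for it in Ising films with $d\ge2$ and adsorbing walls.

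Here we consider such films in the limit of strong adsorption. Theorem 1 fixes the sign of the canonical residual free energy $\mathcal F^{(c)}_L$ for all $L$ and $T\ge T_c$. Theorem 2 gives the force in thick films,

$$\mathcal K^{(c)}_L(\Phi)\simeq\frac{\Gamma(\Gamma-2\Phi)}{2\chi L^2},\tag{1}$$

with an error bound. Theorem 3 states that for $d=2,3$, up to constant factors,

$$\mathcal F^{(c)}_L\asymp\frac{\min(L,\xi)^{2-d}}{L}\tag{2}$$

throughout the critical region at and above $T_c$.

The main difficulty is that the constraint induces a bulk field opposite to the wall fields, whereas most classical inequalities require fields of one sign. We use the inequality of Ding, Song, and Sun [7], which has no such restriction. The idea of changing couplings at fixed spin averages is taken from Li, Mei, and Xia [8]. So is the use of a compensating field on a separating surface, for which they also credit Chang, Liu, Ma, and Xu.

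Section II introduces the model and bounds the adsorption profiles. Section III treats the CCF, and Sec. IV summarizes the results and their limits. Appendices A–C contain the auxiliary estimates. Table I lists the main symbols.

| quantity | description | definition in |
|---|---|---|
| $p,\ m,\ w$ | bulk pressure, magnetization, Helmholtz free energy | Eq. (3) |
| $P_L,\ F_L$ | grand canonical and canonical film potentials | Eq. (4) |
| $\phi,\ \bar\phi_L,\ \Gamma$ | single-wall profile, its mean, excess adsorption | Eq. (5) |
| $\mathcal F^{(gc)}_L,\ \mathcal F^{(c)}_L$ | residual free energies | Eq. (18) |
| $\mathcal K^{(gc)}_L,\ \mathcal K^{(c)}_L$ | critical Casimir forces | Eq. (19) |

*Table I. Glossary. Extensive film quantities are given per area, and energies in units of $k_BT$.*

## II. Critical adsorption

### A. Model

Spins $\sigma_x=\pm1$ on $\mathbb Z^d$, $d\ge2$, have the weight $\exp(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+\sum_xu_x\sigma_x)$ with $0<\beta\le\beta_c$. Averages in the fields $u$ are written $\langle\cdot\rangle_u$. We use the maximum norm $|x|$ and the cubes $\Lambda_r=\{|x|\le r\}$, and round lengths to integers where needed. Positive constants $c,C$ depend only on $d$ unless stated otherwise. The notation $X\asymp Y$ means $cY\le X\le CY$.

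In the bulk at zero field, let $G(x)=\langle\sigma_0\sigma_x\rangle$, $g(r)=G(re_1)$, $\chi_r=\sum_{x\in\Lambda_r}G(x)$, and $\chi=\chi_\infty$. The correlation length is defined by $g(r)^{1/r}\to e^{-1/\xi}$, and $\xi=\infty$ at $\beta_c$. In a uniform field $h$, let $p(h)$ be the pressure and $m(h)=p'(h)$. The Helmholtz free energy density, measured from its minimum, is

$$w(v)=\sup_h\,[hv-p(h)+p(0)].\tag{3}$$

The film consists of the layers $z=1,\dots,L$ and is laterally periodic with area $A$. The layers $0$ and $L+1$ are frozen to $+1$, which gives the surface field simulated in Ref. [3]. Let $M$ be the sum of the film spins, $Z_L^{++}(h)$ the partition function, and $P_L(h)=\lim_{A\to\infty}A^{-1}\ln Z^{++}_L(h)$. At fixed $M/A\to\Phi$, the free energy per area converges to the Legendre transform [9]

$$F_L(\Phi)=\sup_h\,[h\Phi-P_L(h)].\tag{4}$$

We also need $\Sigma_L=\lim_{A\to\infty}A^{-1}\ln[Z_L^{++}(0)/Z_L^{+-}(0)]$, the cost of reversing one wall.

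Finally, $\phi(z)$ is the zero-field magnetization at distance $z$ from a single plus wall, and

$$\bar\phi_L=\frac1L\sum_{z=1}^L\phi(z),\qquad \Gamma=2\sum_{z=1}^\infty\phi(z).\tag{5}$$

### B. Correlation inequalities

We use the Griffiths, FKG, and GHS inequalities and the random-cluster representation [9]. By GHS, the magnetization is subadditive in nonnegative fields. Let $\pi(r)$ be the magnetization at the origin when the spins at $|x|=r$ are frozen to $+1$. Both $\pi$ and $\phi$ are nonincreasing, and

$$\sqrt{g(2z)}\le\phi(z)\le\pi(z)\le2d\,\phi(z).\tag{6}$$

The first inequality follows by freezing the plane midway between two spins. The last follows from subadditivity over the faces of the cube.

The Messager–Miracle-Solé (MMS) inequalities [10] and the log-convexity of $g$, a consequence of reflection positivity, give

$$g(\|x\|_1)\le G(x)\le g(|x|),\qquad g(r+s)\le e^{-s/\xi}g(r).\tag{7}$$

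Consider any finite ferromagnet, with fields $u$ of arbitrary signs and fields $0\le v\le\infty$. Ding, Song, and Sun [7] proved

$$\langle\sigma_x\rangle_{u+v}-\langle\sigma_x\rangle_{u-v}\le2\langle\sigma_x\rangle_v,\tag{8a}$$

$$\langle\sigma_x;\sigma_y\rangle_u\le\langle\sigma_x\sigma_y\rangle_0,\tag{8b}$$

where the semicolon denotes the covariance. An argument of Lebowitz [11], recalled in Appendix A, gives

$$\langle\sigma_x;\sigma_y\rangle_u\ge\langle\sigma_x;\sigma_y\rangle_v\quad\text{if }|u|\le v\text{ at every site.}\tag{9}$$

It is known that $\pi(r)\to0$ for $\beta\le\beta_c$ [12], exponentially fast if $\beta<\beta_c$ [13]. By Eq. (8a), boundary conditions at distance $r$ change a spin average by at most $2\pi(r)$, whatever the fields. The film profile therefore has a limit $\phi_L(z;h)$ as $A\to\infty$, uniformly in $h$ and independently of the lateral boundary conditions. In particular, $P_L'(h)=\sum_z\phi_L(z;h)$ is continuous.

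### C. Order parameter profiles

Griffiths' inequalities and subadditivity yield

$$\phi(z)\le\phi_L(z;0)\le\phi(z)+\phi(L+1-z).\tag{10}$$

For $b\ge0$, with $[y]_+=\max(y,0)$, the response to a bulk field obeys

$$\begin{aligned}[m(b)-\phi_L(z;0)]_+&\le\phi_L(z;b)-\phi_L(z;0)\\&\le\phi_L(z;0)-\phi_L(z;-b)\le\min\{\chi b,\,2m(b)\}.\end{aligned}\tag{11}$$

The first step holds because both plus walls and a positive field increase the magnetization. The second follows by integrating Eq. (9) over the bulk field. The third follows from Eqs. (8b) and (8a).

Summing Eq. (11) over $z$ and using Eq. (10), we obtain

$$P_L'(-b)\le2P_L'(0)-Lm(b)\le L\,[4\bar\phi_L-m(b)].\tag{12}$$

A field $h=-b_L$ that realizes $\Phi=0$ thus satisfies $m(b_L)\le4\bar\phi_L$. By Eq. (11), the constrained profile obeys

$$\phi_L(z;-b_L)\ge\phi(z)-8\bar\phi_L .\tag{13}$$

### D. Scaling behavior

For $d=3$ we use two results of the preprint [8] (Propositions 1.3 and 3.1 there). Both hold at $\beta_c$ for all $r\ge1$.

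- **(I)** $\pi(r)\le C\sqrt{g(r)}$.
- **(II)** Freezing the spins outside $\Lambda_{4r}$ to $+1$ raises the probability of any event in $\Lambda_r$ by at most a factor $C$.

They are derived there from the bound $\sum_{x\in\Lambda_r}G(x)^2\le Cr^3g(r)^2$, for which Ref. [8] cites a recent proof by Huang. They enter only through the following statement, which is proved in Appendices B and C.

**Proposition 1.** *Let $d\in\{2,3\}$, $1\le\xi\le\infty$, and $\ell=\min(L,\xi)$. There is an integer $\lambda$, depending only on $d$, such that*

$$\pi(\lambda r)\le\tfrac12\pi(r)\quad(r\ge1),\qquad \pi(r)\asymp\sqrt{g(r)}\quad(r\le\xi),\tag{14}$$

$$\bar\phi_L\asymp\frac{\ell}{L}\sqrt{g(\ell)},\qquad \chi_{kL}\le C_k\,\ell^dg(\ell)\quad(k\ge1).\tag{15}$$

*If $\xi<\infty$, then for $b\ge0$, $z\ge\xi$, and $L\ge C\xi$,*

$$\Gamma^2\asymp\chi\,\xi^{2-d},\qquad 0\le\chi b-m(b)\le C\chi^2\xi^db^3,\tag{16}$$

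$$\phi(z)\le C\,\frac{\Gamma}{\xi}\,e^{-cz/\xi},\qquad \Sigma_L\le C\xi^{1-d}e^{-cL/\xi}.\tag{17}$$

*Equations (16) and (17) hold for every $d\ge2$ and $\beta<\beta_c$ if the constants may depend on $\beta$.*

## III. Critical Casimir force

### A. General considerations

The layer-to-layer transfer matrix is positive definite, so $P_L(h)$ is convex in $L$. The sequence $P_L(h)-Lp(h)$ is also bounded. It therefore decreases to a limit $-f_s(h)$, where $f_s$ is the surface free energy. The same reasoning applies to a film with two free surfaces.

Following Ref. [3], we define the residual free energies, the canonical one at $\Phi=0$, by

$$\mathcal F^{(gc)}_L(h)=-P_L(h)+Lp(h)-f_s(h)\le0,\qquad \mathcal F^{(c)}_L=F_L(0)+Lp(0)-f_s(0).\tag{18}$$

The forces are

$$\mathcal K^{(gc)}_L(h)=P_{L+1}(h)-P_L(h)-p(h),\qquad \mathcal K^{(c)}_L(\Phi)=F_L(\Phi)-F_{L+1}(\Phi)-p(h_b).\tag{19}$$

Here $m(h_b)=\Phi/L$, so that the surrounding fluid has the mean density of the film. Note that $\mathcal K^{(c)}_L(0)=\mathcal F^{(c)}_L-\mathcal F^{(c)}_{L+1}$.

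Let $h_L$ attain the supremum in Eq. (4). Using $h_L$ as a trial field for $F_{L+1}$, and $h_{L+1}$ for $F_L$, gives

$$p(h_{L+1})+\mathcal K^{(gc)}_L(h_{L+1})\le F_L(\Phi)-F_{L+1}(\Phi)\le p(h_L)+\mathcal K^{(gc)}_L(h_L).\tag{20}$$

This is the exact lattice form of the equality of film pressures, obtained within MFT in Ref. [3].

The grand canonical force satisfies, for every $h$,

$$-\frac4L\,\Sigma_{\lceil L/2\rceil}\le\mathcal K^{(gc)}_L(h)\le0.\tag{21}$$

To see this, let $Z(\omega,\omega')$ be the partition function of $k$ layers in the field $h$ between frozen layers $\omega$ and $\omega'$. By FKG, the ratio

$$\frac{Z(+,+)\,Z(\omega,\omega')}{Z(+,\omega')\,Z(\omega,+)}$$

is largest for $\omega=\omega'=-$. Write this maximum as $e^{4j}$. If each wall is regarded as a single spin, $j$ is their effective coupling, and suitable fields on these two spins make their covariance equal to $\tanh j$. By Eq. (8b), $j$ is at most its value at $h=0$. The ratio is thus at most $[Z_k^{++}(0)/Z_k^{+-}(0)]^2$.

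Now let $\omega$ and $\omega'$ be the innermost of $n$ additional layers on either side, and sum over them. This gives $P_k+P_{k+2n}-2P_{k+n}\le2\Sigma_k$. Letting $n\to\infty$ yields $|\mathcal F_k^{(gc)}|\le2\Sigma_k$. By convexity $|\mathcal K^{(gc)}_L|$ is nonincreasing, so $(L+1-k)|\mathcal K_L^{(gc)}|\le|\mathcal F_k^{(gc)}|$. The choice $k=\lceil L/2\rceil$ proves Eq. (21).

### B. Sign of the residual free energy

**Theorem 1.** *For all $d\ge2$, $\beta\le\beta_c$, and $L\ge1$,*

$$0\le L\,w(\rho_L)\le\mathcal F^{(c)}_L\le L\,w(4\bar\phi_L),\qquad \rho_L=\frac1L\sum_{z=1}^L[\phi(z)-8\bar\phi_L]_+ .\tag{22}$$

The lower bound exploits the fact that a profile with zero mass cannot be positive everywhere. The film can be cut where the profile ceases to be positive, by means of the following lemma (see Appendix A). We write $H$ for relative entropy and use the symbol of a measure also for its expectation.

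**Lemma 1.** *Let $\mathbb P$ be the zero-field measure of a finite ferromagnet, and $\mathbb Q$ any measure with spin averages $m_x$. Let $\mathbb P'$ be the zero-field measure after removing some bonds $xy$, each with $m_xm_y\le0$. Then, for all fields $u$,*

$$H(\mathbb Q|\mathbb P)\ge u\cdot m-\ln\mathbb P'(e^{u\cdot\sigma}).\tag{23}$$

*Proof of Theorem 1.* By Eq. (18),

$$\mathcal F^{(c)}_L=\mathcal F_L^{(gc)}(0)+\sup_{b\ge0}[P_L(0)-P_L(-b)].$$

The first term is nonpositive. Integrating Eq. (12) bounds the second by $Lw(4\bar\phi_L)$.

For the lower bound, unfreeze the two wall layers and add $n$ layers beyond each of them, with free outer surfaces. Let $\mathbb P$ be the zero-field measure of this slab. Let $E$ and $E'$ be the events that layer $0$ and layer $L+1$, respectively, are entirely plus. Take $\mathbb Q\propto\mathbf 1_{E\cap E'}e^{hM}\mathbb P$, with $h$ minimizing $Z^{++}_L(h)$. Then $\mathbb Q(M)=0$, and hence

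$$H(\mathbb Q|\mathbb P)=-\ln\mathbb P(\mathbf 1_{E\cap E'}e^{hM}).$$

The averages $m_x$ are constant on layers. Let $V$ be the union of the film layers with $m_x\le0$, and $M_V$ its total spin. This set is not empty. Moreover, $N=-\mathbb Q(M_V)$ equals the sum of the positive $m_x$ in the film.

Remove all bonds between $V$ and its complement. The two wall layers and $V$ are then independent under $\mathbb P'$. Apply Eq. (23) with $u=t$ on the wall layers, $u=-b\le0$ on $V$, and $u=0$ elsewhere. Letting $t\to\infty$ gives

$$H(\mathbb Q|\mathbb P)\ge-\ln[\mathbb P'(E)\mathbb P'(E')]+bN-\ln\mathbb P'(e^{bM_V}).$$

Let the superscript $f$ denote a free surface. Griffiths' inequalities give $\mathbb P'(E)\le\mathbb P(E)$, $\mathbb P'(E')\le\mathbb P(E')$, and $\mathbb P'(e^{bM_V})\le Z^{ff}_L(b)/Z^{ff}_L(0)$. In terms of partition functions we obtain

$$\ln\frac{[Z^{+f}_{n+L+1}(0)]^2}{Z_L^{++}(h)\,Z^{ff}_{2n+L+2}(0)}\ge bN-\ln\frac{Z^{ff}_L(b)}{Z^{ff}_L(0)}.\tag{24}$$

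On the left we use $(Z_k^{+f})^2\le Z_k^{++}Z_k^{ff}$, the Cauchy–Schwarz inequality for the transfer matrix. After dividing by $A$ and letting first $A$ and then $n$ tend to infinity, the left side is at most $\mathcal F^{(c)}_L$.

On the right, Eq. (13) gives $\liminf N/A\ge L\rho_L$. By Griffiths' inequalities, the logarithm divided by $A$ tends to at most $L[p(b)-p(0)]$. Optimizing over $b$ completes the proof. ∎

### C. Thick films

**Theorem 2.** *Let $d\ge2$, $\beta<\beta_c$, $a>0$, and $|\Phi|\le a\Gamma$. For $L\ge C\xi$,*

$$\left|\mathcal K^{(c)}_L(\Phi)-\frac{\Gamma(\Gamma-2\Phi)}{2\chi L^2}\right|\le C\,\frac{\Gamma^2}{\chi L^2}\,\frac{\xi}{L}\ln\frac{L}{\xi}.\tag{25}$$

*In general $C$ depends on $d$, $a$, and $\beta$. For $d\in\{2,3\}$ and $\xi\ge1$ it is independent of $\beta$, and $\Gamma^2/\chi\asymp\xi^{2-d}$.*

*Proof.* Put $\epsilon=(\xi/L)\ln(L/\xi)$ and $b_0=(a+2)\Gamma/(\chi L)$. For $|h|\le b_0$, Eq. (16) gives

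$$m(h)=\chi h+O\!\left(\frac{\epsilon\Gamma}{L}\right),\qquad p(h)-p(0)=\frac{\chi h^2}2+O\!\left(\frac{\epsilon\Gamma^2}{\chi L^2}\right).\tag{26}$$

Let $L'\in\{L,L+1\}$. Summing Eq. (11) over $z$ and using Eq. (10), we find for either sign of $h$

$$|P'_{L'}(h)-P'_{L'}(0)-L'\chi h|\le L'\,[\chi|h|-m(|h|)]+2\sum_{z\ge1}\min\{\phi(z),\chi b_0\}.$$

Split the last sum at $z=C\xi\ln(L/\xi)$. By Eq. (17), both parts are $O(\epsilon\Gamma)$. Equations (10) and (17) and the mirror symmetry of the film also give $P'_{L'}(0)=\Gamma+O(\epsilon\Gamma)$. Therefore

$$P'_{L'}(h)=\Gamma+L\chi h+O(\epsilon\Gamma)\qquad(|h|\le b_0).\tag{27}$$

For small $\epsilon$, the values $P'_{L'}(\pm b_0)$ lie on opposite sides of $\Phi$, and so do $Lm(\pm b_0)$. It follows that

$$\chi Lh_{L'}=\Phi-\Gamma+O(\epsilon\Gamma),\qquad \chi Lh_b=\Phi+O(\epsilon\Gamma).$$

By Eqs. (16), (17), and (21), the grand canonical forces in Eq. (20) are $O(\epsilon\Gamma^2/(\chi L^2))$. Inserting these estimates and Eq. (26) into Eqs. (19) and (20) gives

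$$\mathcal K^{(c)}_L(\Phi)=\frac{(\Phi-\Gamma)^2-\Phi^2+O(\epsilon\Gamma^2)}{2\chi L^2}.\qquad∎$$

The force in a thick film is thus repulsive for $\Phi<\Gamma/2$ and attractive for $\Phi>\Gamma/2$. The threshold is the excess adsorption of a single wall.

### D. Critical region

**Theorem 3.** *Let $d\in\{2,3\}$ and $\beta\le\beta_c$. There is a constant $\ell_0$ such that, whenever $\ell=\min(L,\xi)\ge\ell_0$,*

$$c\,\frac{\ell^{2-d}}{L}\le\mathcal F^{(c)}_L\le C\,\frac{\ell^{2-d}}{L}.\tag{28}$$

*Proof.* We evaluate both sides of Eq. (22).

*Lower bound.* By Eqs. (6) and (14), $\phi(z)\le2^{1-j}d\,\bar\phi_r$ for $z\ge\lambda^jr$. Since $\phi$ is nonincreasing,

$$\bar\phi_L\le(\lambda^jr/L+2^{1-j}d)\,\bar\phi_r .$$

Fix first $j$ and then $k$ so that $r=\lfloor L/k\rfloor$ satisfies $\bar\phi_L\le\bar\phi_r/16$. For $\ell_0\ge k$ we then have

$$\rho_L\ge\frac rL(\bar\phi_r-8\bar\phi_L)\ge c_1\bar\phi_L$$

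with a constant $c_1>0$.

By Eqs. (6) and (14) again, a fixed multiple $R$ of $L$ satisfies $\pi(R)\le c_1\bar\phi_L/2$. Freezing the spins at $|x|=R$ and using Eq. (8b) gives $m(b)\le\pi(R)+\chi_Rb$. Hence $w(v)\ge[v-\pi(R)]_+^2/(2\chi_R)$, and Eq. (15) yields

$$w(\rho_L)\ge\frac{c_1^2\bar\phi_L^2}{8\chi_R}\ge c\,\frac{\ell^{2-d}}{L^2}.$$

*Upper bound.* Let $D$ be the bulk variance of the total spin in $\Lambda_r$. By Eq. (7), $D\ge|\Lambda_r|^2g(2dr)$. Tiling the lattice with copies of $\Lambda_r$, and using FKG and $\cosh y\ge1+y^2/2$, we find

$$p(b)-p(0)\ge\frac{\ln(1+b^2D/2)}{|\Lambda_r|}\ge\frac{b^2D}{4|\Lambda_r|}\qquad(b^2D\le2).$$

If $0\le v\le\frac13\sqrt{g(2dr)}$, convexity of $p$ shows that larger fields do not contribute to the supremum in Eq. (3). For such $v$,

$$w(v)\le\frac{v^2}{|\Lambda_r|\,g(2dr)}.$$

Take $r=\lfloor\ell/(2d\lambda^j)\rfloor$. Equations (14) and (15) give $\sqrt{g(2dr)}\ge c\,2^j\sqrt{g(\ell)}\ge12\bar\phi_L$ for a sufficiently large fixed $j$. Choose $\ell_0$ so that $r\ge1$. Then

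$$w(4\bar\phi_L)\le\frac{C\bar\phi_L^2}{\ell^dg(\ell)}\le C\,\frac{\ell^{2-d}}{L^2}.\qquad∎$$

By Eq. (28), there is a fixed integer $k$ with $\mathcal F^{(c)}_{kL}\le\mathcal F^{(c)}_L/2$. Consequently,

$$\frac1{(k-1)L}\sum_{L\le L'<kL}\mathcal K^{(c)}_{L'}(0)\asymp\frac{\ell^{2-d}}{L^2}.\tag{29}$$

At $T_c$ the force averaged in this way is repulsive and of order $L^{-d}$. If the amplitude $\Delta^{(c)}_{++}=\lim_{L\to\infty} L^d\mathcal K_L^{(c)}(0)$ exists, it is therefore finite and strictly positive.

Theorem 1 also gives the order at $T_c$ for $d\ge5$. There $\pi(r)\asymp1/r$ [14], and $m(h)\asymp h^{1/3}$ for small $h>0$ [13,15]. Thus $w(v)\asymp v^4$ for small $v$, and $\bar\phi_L\asymp(\ln L)/L$. The terms with $z\le\sqrt L$ in Eq. (22) give $\rho_L\ge c(\ln L)/L$. Hence, for large $L$,

$$\mathcal F^{(c)}_L\asymp\frac{(\ln L)^4}{L^3}\qquad(d\ge5,\ T=T_c).\tag{30}$$

### E. Comparison with mean field theory and simulations

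In the linear MFT of Ref. [3], with temperature parameter $\tau$ and surface field $h_1$, one has $\chi=1/\tau$ and $\Gamma=2h_1/\tau$. Equation (1) then becomes $2h_1^2/(\tau L^2)-2h_1\Phi/L^2$, the algebraic part of the force found there. Equation (30) is the lattice analogue of the fourth power of a logarithm found there for strong adsorption. Theorem 3 shows that this logarithm is absent for $d=2,3$.

Consider next the scaled force $\Xi^{(c)}=L^d\mathcal K^{(c)}_L(0)$ as a function of $\hat x=(L/\xi)^{1/\nu}$, where $\nu$ is the correlation length exponent. For $\xi\ge1$ and $L\ge C\xi$, Theorem 2 gives

$$\Xi^{(c)}\asymp\hat x^{\nu}\quad(d=3),\qquad \Xi^{(c)}\asymp1\quad(d=2).\tag{31}$$

The decay $\propto\hat x^{-2}$ fitted to the simulations in Ref. [3] therefore cannot be the asymptote of the universal scaling function of a laterally infinite film.

There is a plausible explanation of the fit, which we do not prove. The simulations increased the scaling variable by heating a film of fixed thickness. At high temperature $\Gamma\simeq2\beta$ and $\chi\simeq1$, so that Eq. (1) varies as $T^{-2}$, which is the fitted power.

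## IV. Summary and outlook

For the Ising film with $(++)$ walls and fixed mass we have shown the following.

1. At zero mass, the canonical residual free energy is nonnegative for all $d\ge2$, all $L$, and all $T\ge T_c$ [Eq. (22)].
2. Above $T_c$, the force has the exact asymptote (1) and changes sign at $\Phi=\Gamma/2$.
3. For $d=2,3$ this asymptote holds uniformly near $T_c$. The scaling function grows as $L/\xi$ for $d=3$ and stays of order one for $d=2$ [Eq. (31)].
4. The residual free energy is determined up to constant factors in the critical region $T\ge T_c$ for $d=2,3$, and at $T_c$ for $d\ge5$ [Eqs. (28) and (30)].

Only the cases $d=3$ of items 3 and 4 depend on the inputs (I) and (II).

For $L\lesssim\xi$ we have established repulsion only in the averaged sense of Eq. (29). It cannot hold at every thickness. For $L=1,2$ the constraint field cancels the wall fields, so that $\mathcal K_1^{(c)}(0)$ equals the nonpositive force between free surfaces. We have not proved the existence of the scaling limit. Other surface fields, finite aspect ratios, and $T<T_c$ also remain to be studied.

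## Appendix A: Inequalities for finite ferromagnets

*Derivation of Eq. (9).* Take independent configurations $\sigma$ and $\sigma'$ in the fields $v$ and $u$, and put $s=(\sigma+\sigma')/2$ and $t=(\sigma-\sigma')/2$. Given the set $X=\{\sigma=\sigma'\}$, the variables $s$ on $X$ and $t$ on $X^c$ are independent ferromagnets in the nonnegative fields $v+u$ and $v-u$.

The law of $X$ is proportional to the product of their partition functions. By Griffiths' inequalities it satisfies the FKG lattice condition. The conditional mean of $s_x$ increases with $X$, and that of $t_y$ decreases. Hence

$$\langle\sigma_x;\sigma_y\rangle_v-\langle\sigma_x;\sigma_y\rangle_u=4\langle s_x;t_y\rangle\le0 .$$

*Proof of Lemma 1.* For couplings $J$ define

$$W_J(m)=\sup_u\,[u\cdot m-\ln\langle e^{u\cdot\sigma}\rangle_{J,0}].$$

Jensen's inequality gives $H(\mathbb Q|\mathbb P)\ge W_J(m)$. If all $|m_x|<1$, the supremum is attained at the unique $u$ with $\langle\sigma\rangle_u=m$, which depends smoothly on $J$. By Eq. (8b),

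$$\frac{\partial W_J(m)}{\partial J_{xy}}=\langle\sigma_x\sigma_y\rangle_0-\langle\sigma_x\sigma_y\rangle_u\ge-m_xm_y .$$

Lowering to zero the couplings of bonds with $m_xm_y\le0$ therefore leads to couplings $J'$ with

$$W_J(m)\ge W_{J'}(m).\tag{A1}$$

This gives Eq. (23). If some $|m_x|=1$, use $W_J(m)\ge W_J(\theta m)$ for $0<\theta<1$, which holds by convexity, and let $\theta\to1$. ∎

We also need the linearized form of Eq. (A1). Let $G$ be the zero-field correlation matrix. For a set of sites $\mathcal S$ define

$$\operatorname{cap}\mathcal S=\max_{\eta}\Big[2\sum_x\eta_x-\eta\cdot G\eta\Big],$$

where $\eta\ge0$ is supported on $\mathcal S$. The maximizer $\eta^*$ satisfies $G\eta^*\ge1$ on $\mathcal S$ and $\eta^*\cdot G\eta^*=\operatorname{cap}\mathcal S$. The capacity decreases when the entries of $G$ increase. If $G\eta'\ge1$ on $\mathcal S$, completing the square gives $\operatorname{cap}\mathcal S\le\eta'\cdot G\eta'$.

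**Lemma 2.** *If $\mathcal S$ separates $x$ from $y$, then*

$$G_{xy}\le2\alpha\alpha'\operatorname{cap}\mathcal S,\qquad \alpha=\max_{s\in\mathcal S}G_{xs},\quad\alpha'=\max_{s\in\mathcal S}G_{ys}.\tag{A2}$$

*Proof.* For $t>0$ put $u=t\delta_x+t^{-1}\delta_y$, $\eta=(t\alpha+t^{-1}\alpha')\eta^*$, and $m=G(u-\eta)$. Then $m\le0$ on $\mathcal S$. Remove the bonds between $\{m>0\}$ and $\{m\le0\}$, and call the new correlation matrix $G'$. Expanding Eq. (A1) at $\varepsilon m$ to second order in $\varepsilon$ gives $m\cdot G^{-1}m\ge m\cdot G'^{-1}m$.

Let $u'$ be the restriction of $u$ to $\{m>0\}$. Then

$$u\cdot Gu-\eta\cdot G\eta=2u\cdot m-m\cdot G^{-1}m\le2u'\cdot m-m\cdot G'^{-1}m\le u'\cdot G'u'.$$

If both $x$ and $y$ lie in $\{m>0\}$, they have been disconnected. Thus $u'\cdot G'u'\le t^2+t^{-2}$ in every case. It follows that $2G_{xy}\le(t\alpha+t^{-1}\alpha')^2\operatorname{cap}\mathcal S$, and it remains to optimize $t$. ∎

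## Appendix B: Two-point function and crossing probabilities

Here $d\in\{2,3\}$ and $\xi\ge1$, so that $g(1)\ge c$.

### 1. Regularity of the two-point function

Let $\mathcal S_s=\{|x|=s\}$ and $S(s)=\sum_{j=1}^sj^{d-2}g(j)$. Applying Eq. (7) face by face gives $\sum_{y\in\mathcal S_s}G(x-y)\asymp S(s)$ for $x\in\mathcal S_s$. A constant trial vector $\eta'$ then yields

$$\operatorname{cap}\mathcal S_s\le Cs^{d-1}/S(s).\tag{B1}$$

Apply Eq. (A2) with $x=0$ and $y=(n+s)e_1$, and pass to infinite volume. The result is $g(n+s)\le Cs^{d-1}g(s)g(n)/S(s)$. Iterating this and comparing with the definition of $\xi$, we obtain

$$S(s)\le Ce^{s/\xi}s^{d-1}g(s).$$

For $s\le4\xi$ this says that $S(s)-S(s-1)\ge\kappa S(s)/s$ with a constant $\kappa\in(0,1)$. Hence $S(r)\le C(r/s)^\kappa S(s)$ for $r\le s$. Since $S(r)\ge cr^{d-1}g(r)$,

$$g(r)\le C(s/r)^{d-1-\kappa}g(s)\qquad(1\le r\le s\le4\xi).\tag{B2}$$

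Summing this bound below $\xi$, and using Eq. (7) above $\xi$, gives

$$\chi_r\asymp r^dg(r)\ \ (r\le\xi),\qquad \chi\asymp\xi^dg(\xi),\qquad \sum_x(2|x|+1)^dG(x)\le C\chi\xi^d.\tag{B3}$$

The last two relations refer to $\xi<\infty$.

### 2. Crossing probabilities

Consider the random-cluster model on the annulus $r\le|x|\le R$, with both boundaries wired together. Let $q(r,R)$ be the probability that an open path joins them. It increases with $\beta$. It also bounds the conditional crossing probability, given any configuration outside the annulus. Therefore

$$\pi(R)\le\pi(r)\,q(r,R).\tag{B4}$$

In terms of spins, $1-q=Z^{+-}/Z^{++}$, where the signs refer to the two boundaries. Thus $q$ is at most twice the correlation of the two spins obtained by contracting $\Lambda_r$ and $\{|x|\ge R\}$.

For $r<s<R$, let $\psi$ be the largest magnetization on $\mathcal S_s$ when both of these sets are frozen to $+1$. By Griffiths' inequalities, contraction lowers the capacity and $\alpha,\alpha'\le\psi$. Equations (A2) and (B1) then give

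$$q(r,R)\le Cs^{d-1}\psi^2/S(s).\tag{B5}$$

We claim that there is an integer $\lambda$ with

$$q(r,\lambda r)\le\tfrac12\qquad(r\ge1,\ \beta\le\beta_c).\tag{B6}$$

It suffices to take $\beta=\beta_c$. For $d=2$, the crossing estimates of Ref. [16] give $q(r,2r)\le1-c$, and one multiplies over nested annuli.

For $d=3$, let $E$ be the event that $\Lambda_r$ is entirely plus, and put $a(x)=\langle\sigma_x|E\rangle$. By (II) and FKG, the law of the spins outside $\Lambda_{4r}$ given $E$ has density at most $C$ relative to the bulk law. For $j=1,\dots,n$ set

$$s_j=2^{j+2}r,\qquad D_j=[s_j,2s_j)\times[0,s_j)^2,\qquad X_j=\frac{1}{s_j^3\sqrt{g(s_j)}}\sum_{x\in D_j}\sigma_x .$$

The sliding-scale infrared bound [17] states that $\chi_{s'}/s'^2\le C\chi_s/s^2$ for $s\le s'$. With Eq. (B3) it gives $s'g(s')\le Cs\,g(s)$. Hence, for $i\le j$,

$$\langle X_iX_j\rangle\le\frac{\chi_{2s_j}}{s_j^3\sqrt{g(s_i)g(s_j)}}\le C\,2^{-(j-i)/2}.$$

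The density bound now yields

$$\sum_j\langle X_j|E\rangle\le C\Big\langle\Big(\sum_jX_j\Big)^2\Big\rangle^{1/2}\le C\sqrt n .$$

Choose $j$ with $\langle X_j|E\rangle\le C/\sqrt n$, and put $s=4s_j$.

The MMS inequalities remain valid with nonnegative fields, provided that the field at each site on the origin's side of the mirror plane is at least that at its image [10]. A frozen cube centered at the origin has this property for both coordinate and diagonal planes. Thus $a(x)\le a(y)$ whenever $|x|\ge\|y\|_1$. Taking $y\in D_j$ and using Eq. (B2), we find $a\le C\sqrt{g(s)/n}$ on $\mathcal S_s$.

Finally let $R=2^{2n+5}r$, so that $R-s\ge2^ns$. By (I), the outer boundary alone induces on $\mathcal S_s$ a magnetization of at most $\pi(R-s)\le C2^{-n/2}\sqrt{g(s)}$. Subadditivity gives $\psi\le C\sqrt{g(s)/n}$. Since $S(s)\ge cs^2g(s)$, Eq. (B5) yields $q(r,R)\le C/n$. A sufficiently large fixed $n$ proves Eq. (B6).

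## Appendix C: Proof of Proposition 1

*Equation (14).* The first part follows from Eqs. (B4) and (B6). By FKG, freezing the spins at $|x|=\lambda r$ to $+1$ multiplies the probability of any configuration in $\Lambda_r$ by at most $Z^{++}/Z^{+-}\le2$. Applying this and the Cauchy–Schwarz inequality to the mean spin of $\Lambda_r$ gives $\pi((\lambda+1)r)\le2(\chi_{2r}/|\Lambda_r|)^{1/2}$. Hence

$$\pi(r)^2\le C\chi_r/r^d\qquad(r\ge1).\tag{C1}$$

Together with Eqs. (6), (B2), and (B3), this proves the second part.

*Exponential decay.* Let $\xi\le s<\infty$. Use Eq. (B5) for $q(s,3s)$ with the separating surface $\mathcal S_{2s}$. Here $\psi^2\le\pi(s)^2\le C\chi/s^d$ and $S(2s)\ge S(\xi)\ge c\chi/\xi$, so that

$$q(s,3s)\le C\xi/s.$$

Fix $s_0=C_0\xi$ such that $q_0=q(s_0,3s_0)$ is small. Tile the lattice by copies of $\Lambda_{s_0}$, and call a tile bad if its surrounding annulus of outer radius $3s_0$ is crossed.

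For large $R/s_0$, a crossing from $\Lambda_{s_0}$ to $|x|=R$ produces a self-avoiding chain of $n\ge cR/s_0$ bad tiles. The chain can be chosen to start near the origin, with all its annuli inside the large one. There are at most $C(2d)^n$ such chains. Each contains at least $cn$ tiles with disjoint annuli, and each of these is bad with conditional probability at most $q_0$. For small $q_0$ this Peierls estimate gives $q(s_0,R)\le Ce^{-cR/\xi}$. Equations (B4) and (14) then imply

$$\phi(z)\le C\sqrt{g(\xi)}\,e^{-cz/\xi}\qquad(z\ge\xi).\tag{C2}$$

*Equation (15).* For $z\le\ell$, Eqs. (6), (14), and (B2) give

$$c\sqrt{g(\ell)}\le\phi(z)\le C(\ell/z)^{(d-1-\kappa)/2}\sqrt{g(\ell)}.$$

The exponent is smaller than one because $d\le3$. Summing over $z$, with Eq. (C2) for $z>\xi$, proves the estimate of $\bar\phi_L$. The bound on $\chi_{kL}$ follows from Eqs. (7) and (B3).

*Equations (16) and (17).* The same sum gives $\Gamma\asymp\xi\sqrt{g(\xi)}$. With Eqs. (B3) and (C2), this proves the first parts of both equations.

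The ratio $Z_L^{+-}(0)/Z_L^{++}(0)$ is the probability that no open path joins the two walls when they are wired together. Any such path meets the midplane. Covering the midplane by copies of $\Lambda_s$ and using FKG gives

$$\Sigma_L\le-(2s+1)^{1-d}\ln[1-q(s,\lfloor L/2\rfloor)].\tag{C3}$$

The choice $s=s_0$ proves the second part of Eq. (17).

For the second part of Eq. (16), consider a finite cube $\Lambda$ with free boundaries and total spin $M$. The Lee–Yang theorem gives $\ln\langle e^{bM}\rangle_0=\sum_j\ln(1+b^2/\alpha_j^2)$ with real $\alpha_j$ [18]. In terms of the zero-field cumulants $\kappa_2$ and $\kappa_4$ of $M$, it follows that

$$\kappa_2b-|\kappa_4|b^3/6\le\langle M\rangle_b\le\kappa_2b .$$

For each pairing of its arguments, the connected four-point function is at most $2G(x_1-x_2)G(x_3-x_4)$ in modulus [19]. Following the idea of Ref. [20], take $x_1,x_2$ to be the most distant pair. Then

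$$\frac{|\kappa_4|}{|\Lambda|}\le12\chi\sum_x(2|x|+1)^dG(x)\le C\chi^2\xi^d$$

by Eq. (B3). Letting $\Lambda\uparrow\mathbb Z^d$ gives the claim.

*Fixed temperature in arbitrary dimension.* For $\beta<\beta_c$, both $\pi$ and $G$ decay exponentially [13]. Hence $0<\Gamma<\infty$, the profile $\phi$ decays exponentially, and the last sum is finite. Equation (C3) with $s=0$ and $q(0,R)\le2\pi(R)$ shows that $\Sigma_L$ also decays exponentially. Equations (16) and (17) thus hold with $\beta$-dependent constants. ∎
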